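\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bs}{\boldsymbol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{Double Whittaker Polynomials as K-Polynomials in Every Cartan Type}
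\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brubaker, Bump, Hardt and Spink constructed solvable lattice models whose partition functions are the double Whittaker polynomials of type~A. For special boundary conditions these represent motivic Chern classes. We prove that for every boundary condition the partition function itself is, up to a sign and a power of $t$, the K-polynomial of a rank one maximal Cohen--Macaulay module on an explicit normal Cohen--Macaulay variety. We also define double Whittaker polynomials in every Cartan type and prove the theorem in that generality. As an application we determine, in every rank, exactly where the type~A partition functions vanish on their interpolation grid.
\end{abstract}
\maketitle

\section{Introduction}

We study the partition functions $Z^\lambda_{\sigma,w}(\bs x;\bs y)$ of Brubaker, Bump, Hardt and Spink~\cite{BBHS}. Their main theorem evaluates these by Demazure operators. When $\lambda=(n,\dots,1)$ and $\sigma=1$, it follows that the image of the partition function in the equivariant K-theory of the flag variety is a dual motivic Chern class. We strengthen these results in three ways:
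\begin{enumerate}
\item {\bf All boundary conditions:} each $Z^\lambda_{\sigma,w}$ is, after normalization, the K-polynomial of a Cohen--Macaulay module on an explicit normal affine variety. This is an equality of polynomials, with no passage to a quotient ring.
\item {\bf All Cartan types:} we give a type-free construction of the base cases of the recursion, which was left open in~\cite[Section~2]{BBHS}. It contains the type~A definition, and statement (1) holds for the resulting polynomials.
\item {\bf Vanishing in all ranks:} the ``global vanishing'' found for two rows in~\cite[Proposition~4.11]{BBHS} extends to a necessary and sufficient criterion for any number of rows.
\end{enumerate}
In every type our polynomials specialize to Iwahori Whittaker functions and, up to one explicit common factor, to dual motivic Chern classes. We do not construct vertex models outside type~A.

The prototype for (1) is the theorem of Knutson and Miller~\cite{KM} that double Grothendieck polynomials are the K-polynomials of Fulton's matrix Schubert varieties~\cite{Fulton}. We recover it at $t=0$. Mihalcea and Su~\cite{MS} related ordinary Iwahori Whittaker functions to the motivic Chern classes of~\cite{AMSS}. Knutson and Zinn-Justin~\cite{KZJ} identified the partition functions of a different model with the cohomology classes of lower-upper varieties. Like those varieties, and like the collapsings of Kempf~\cite{Kempf}, ours are swept out by a group acting on a linear space.

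Our main tool is the affine braid group action of Bezrukavnikov and Riche~\cite{BR}. They proved that the components of the Steinberg variety are Cohen--Macaulay, and Breuil, Hellmann and Schraen~\cite{BHS} proved that these components are normal. The idea of controlling cohomological degrees by positive braids is due to Bezrukavnikov and Mirkovi\'c~\cite{BM}. The new ingredient is an exact triangle that expresses each base case through positive braids and a smaller base case.

Statement (3) is modeled on the interpolation theory of Knop and Sahi~\cite{Knop,Sahi}, and its proof uses a version of their cyclic operator. Related vanishing results for other families appear in~\cite[Chapter~12]{ABW} and in~\cite{BW,Korotkikh}.

Section~\ref{sec:polys} contains the definitions and the precise statements. Section~\ref{sec:braid} sets up the braid group action, and Sections~\ref{sec:cm} and~\ref{sec:normal} prove the main theorem. Section~\ref{sec:vanishing} treats vanishing, and Section~\ref{sec:special} treats specializations.

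\section{Double Whittaker Polynomials and Their Varieties}\label{sec:polys}

Let $G$ be a connected complex reductive group with simply connected derived group. Let $T\subset B$ be a maximal torus and a Borel subgroup, with Lie algebras $\ft\subset\fb$. Write $\Lambda$ for the weight lattice, $W$ for the Weyl group, $\Phi^+$ for the roots of $B$, and $P_i$ for the minimal parabolic subgroup of the simple root $\alpha_i$. We regard weights as functions on $\fb$ through the projection $\fb\to\ft$. The operators of~\cite{BBHS} are
\[
\tau_i=\frac{t-1}{1-\bs x^{\alpha_i}}+\frac{\bs x^{\alpha_i}-t}{1-\bs x^{\alpha_i}}\,s_i .
\]
We put $\pi_i=-\tau_i$. Both families satisfy the braid relations, so $\tau_w$ and $\pi_w$ are defined for $w\in W$.

Call a sequence $(j_1,\dots,j_m)$ of distinct Dynkin nodes an \emph{arm} if, for each $a<m$, the pairing $\langle\alpha_{j_a},\alpha_i^\vee\rangle$ is $-1$ for $i=j_{a\pm1}$ and is $0$ for all other $i\ne j_a$. (There is no node $j_0$.) A single node is always an arm. Fix any partition of the nodes into arms.

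For each arm fix a simple $G$-module $U$ whose highest weight $\gamma_1$ satisfies $\langle\gamma_1,\alpha_i^\vee\rangle=\delta_{i,j_1}$. Put $\gamma_{a+1}=\gamma_a-\alpha_{j_a}$. By induction,
\begin{equation}\label{eq:gamma}
\langle\gamma_a,\alpha_i^\vee\rangle=\delta_{i,j_a}-\delta_{i,j_{a-1}}\qquad(1\le a\le m).
\end{equation}
In particular $\gamma_{a+1}=s_{j_a}\gamma_a$, so these weights are extremal. For $0\le d\le m$ let $U_d\subset U$ be the sum of the weight lines of $\gamma_1,\dots,\gamma_d$.

\begin{lemma}\label{lem:arm}
For $d\ge1$, the space $U_d$ is a simple module for the parabolic subgroup generated by $B$ and the $P_i$ with $i\ne j_d$. In particular the unipotent radical of this subgroup acts trivially on $U_d$.
\end{lemma}
\begin{proof}
By~\eqref{eq:gamma} and extremality, $\fg_{\alpha_i}$ acts nontrivially on the line of weight $\gamma_a$ exactly when $i=j_{a-1}$, and $\fg_{-\alpha_i}$ does so exactly when $i=j_a$.
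\end{proof}

\begin{definition}
A \emph{column} is a pair $(U,U_d)$ or $(U,U)$ as above. For $d\geq1$ the column $(U,U_d)$ is \emph{attached} to the node $j_d$. Given columns $(V_k,E_k)$ for $1\le k\le N$, put $V=\bigoplus V_k$ and $E=\bigoplus E_k$, and define
\[
\phi_E(\bs x;\bs y)=\prod_{k=1}^N\ \prod_{\gamma}\Bigl(1-\frac{\bs x^{-\gamma}}{y_k}\Bigr),
\]
where $\gamma$ runs over the weights of $V_k/E_k$ with multiplicity. The \emph{double Whittaker polynomials} are the Laurent polynomials $\tau_w^{-1}\tau_v\phi_E$ for $v,w\in W$. For $u\in W$ define the reduced variety
\[
Y_u=\overline{B\cdot(\ft\oplus uE)}\subset\fb\oplus V .
\]
\end{definition}

Let $\kappa$ be minus the sum of the weights of $V/E$. By~\eqref{eq:gamma}, $\langle\kappa,\alpha_j^\vee\rangle$ is the number of columns attached to $j$. Hence $\kappa$ is dominant.

We grade $R=\C[\fb\oplus V]$ as follows. The coordinate dual to a vector of weight $\gamma$ has degree $t\bs x^{-\gamma}$ if the vector lies in $\fb$, and degree $\bs x^{-\gamma}/y_k$ if it lies in $V_k$. The \emph{K-polynomial} $\cK(M)$ of a finitely generated graded $R$-module is its Hilbert series divided by that of $R$. For example, $R_E=\C[\fb\oplus E]$ has K-polynomial $\phi_E$.

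\begin{theorem}\label{thm:main}
For every $G$, every choice of columns, and all $u,v,w\in W$:
\begin{enumerate}
\item[(i)] The variety $Y_u$ is normal and Cohen--Macaulay of codimension $\dim V/E$, and
\[\cK(\C[Y_u])=(-1)^{\ell(u)}\tau_u\phi_E.\]
\item[(ii)] There is a graded maximal Cohen--Macaulay module $M_{v,w}$ of rank one on $Y_{w^{-1}v}$ with
\[\cK(M_{v,w})=(-1)^{\ell(v)+\ell(w)}\tau_w^{-1}\tau_v\phi_E.\]
If $\ell(v)=\ell(w)+\ell(w^{-1}v)$, then $M_{v,w}=\C[Y_{w^{-1}v}]$.
\end{enumerate}
\end{theorem}

Now take $G=\GL_n$, with $B$ upper triangular, the single arm $(n-1,\dots,1)$, and $U=(\C^n)^*$. Given $N\ge\lambda_1\ge\dots\ge\lambda_n\ge1$, let $E_k$ consist of the linear forms that kill every $e_i$ with $\lambda_i>k$. Then $\phi_E$ is
\[
\phi_\lambda=\prod_{i=1}^n\prod_{k<\lambda_i}\Bigl(1-\frac{x_i}{y_k}\Bigr).
\]
With $\sigma$ the longest representative of the top boundary, as in~\cite{BBHS}, Theorem~4.6 of that paper states
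\begin{equation}\label{eq:BBHS}
Z^\lambda_{\sigma,w}=t^{\ell(\sigma)}\,\tau_w^{-1}\tau_{\sigma w_0}\,\phi_\lambda .
\end{equation}

The variety $Y_u$ depends only on $\mu=u\lambda$, where $\mu_i=\lambda_{u^{-1}(i)}$, and we call it $Y_\mu$. Its points are tuples $(b,\xi_1,\dots,\xi_N)$ consisting of an upper triangular matrix and $N$ linear forms. It is the closure of the set
\[
\bigl\{\text{the $b_{ii}$ are distinct, and $\xi_k$ kills the $b_{ii}$-eigenvector of $b$ whenever $k<\mu_i$}\bigr\}.
\]
The coordinate $b_{ij}$ has degree $tx_j/x_i$, and $\xi_{ki}=\xi_k(e_i)$ has degree $x_i/y_k$.

For a boundary condition $(\lambda,\sigma,w)$ put $\mu=w^{-1}\sigma w_0\lambda$. Thus $\mu_i$ is the column at which the path leaving row $i$ enters the lattice. Theorem~\ref{thm:main} and~\eqref{eq:BBHS} give the following.

\begin{corollary}\label{cor:lattice}
For every boundary condition, $(-1)^{\ell(\sigma w_0)+\ell(w)}t^{-\ell(\sigma)}Z^\lambda_{\sigma,w}$ is the K-polynomial of a rank one maximal Cohen--Macaulay module on the normal Cohen--Macaulay variety $Y_\mu$. If $w=1$ or $\sigma=1$, the module is $\C[Y_\mu]$.
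\end{corollary}

\begin{example}
The variety $Y_{(1,2)}$ is the quadric $\xi_{11}b_{12}=\xi_{12}(b_{11}-b_{22})$, whose equation has degree $tx_2/y_1$. Correspondingly, the weights of the two states in~\cite[Example~4.2]{BBHS} add up to $Z^{(2,1)}_{1,1}=-(1-tx_2/y_1)$.
\end{example}

For $\nu\in\mathbb Z_{>0}^n$ put $|\nu|=\sum\nu_i$, and define
\[
\bar\nu_i=t^{-\#\{j<i\,:\,\nu_j=\nu_i\}}\,y_{\nu_i},\qquad r_{i,k}(\nu)=\#\{j\le i:\nu_j>k\}.
\]
Write $\mu\le\nu$ if $r_{i,k}(\mu)\le r_{i,k}(\nu)$ for all $i$ and $k$. On permutations this is the Bruhat order.

\begin{theorem}\label{thm:vanishing}
For every boundary condition and every $\nu\in\mathbb Z^n_{>0}$,
\[
Z^\lambda_{\sigma,w}(\bar\nu;\bs y)\ne0\quad\Longleftrightarrow\quad\mu\le\nu .
\]
Moreover, as a polynomial in $\bs x$ over $\mathbb Q(t,\bs y)$, the partition function is determined by its top homogeneous component and its vanishing at all $\bar\nu$ with $|\nu|<|\lambda|$.
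\end{theorem}

\section{The braid group action}\label{sec:braid}

\subsection{The Steinberg variety}
Let $\tg=\{(b,gB)\in\fg\times G/B: g^{-1}b\in\fb\}$, and let $\St\subset\tg$ be the preimage of $\fb$. Let $\St_w$ be the closure of the part of $\St$ lying over $BwB/B$. We view $\St$ over $\ft$ through $\St\to\fb\to\ft$.

The part of $\St$ over $BwB/B$ is a vector bundle with fiber $\fb\cap w\fb$. It has dimension $\dim\fb$ and is smooth over $\ft$. Hence, for every closed set $S\subset\ft$,
\begin{equation}\label{eq:dim}
\dim(\St\times_\ft S)\le\dim\fb-\operatorname{codim}S .
\end{equation}
In particular the linear equations of $\fb\subset\fg$ cut out $\St$ as a complete intersection in $\tg$. It is generically \'etale over $\fb$, hence reduced, and its components are the $\St_w$.

We will use a standard reduction to rank one. For $\beta\in\Phi^+$ let $G_\beta\supset T$ be the reductive subgroup with roots $\pm\beta$. Put $B_\beta=B\cap G_\beta$, with Lie algebra $\fb_\beta$. Let $\ft^\beta\subset\ft$ be the open set on which no root other than $\pm\beta$ vanishes.

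\begin{lemma}\label{lem:rankone}
Over $\ft^\beta$, the map $B\times^{B_\beta}\fb_\beta\to\fb$ is an isomorphism. If $w<s_\beta w$, then over $\ft^\beta$ the map $\St_w\to\fb$ is an isomorphism, and the divisor $\beta=0$ of $\St_w$ lies in $\St_{s_\beta w}$.
\end{lemma}
\begin{proof}
Conjugation by the root subgroups other than that of $\beta$, in order of increasing height, removes the corresponding components of $b$ in a unique way. This proves the first claim, and allows us to restrict to $\fb_\beta$. There $\St_w$ is $\fb_\beta\times\{wB\}$. The component $\St_{s_\beta w}\subset\fb_\beta\times G_\beta wB/B$ is the blow-up of $\fb_\beta$ along $\ker\beta\subset\ft$. It meets $\fb_\beta\times\{wB\}$ in the strict transform of the hyperplane $\beta(b)=0$.
\end{proof}

\subsection{The functors}
Let $\cD$ be the bounded derived category of finitely generated $B$-equivariant $R$-modules, graded in $t$ and $\bs y$. An object $M$ corresponds to a $G$-equivariant complex $\widetilde M$ on $\tg\times V$. Using derived restriction, define
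\[
\TT_iM=R\Gamma(\St_{s_i}\times V,\widetilde M),\qquad \Theta_\gamma M=\C_{-\gamma}\otimes M .
\]
These functors commute with tensoring by $G$-modules. They also commute with taking the part of degree $p$ in the variables of $V$, which is a complex of modules over $A=\C[\fb]$. We refer to this part simply as \emph{degree $p$}. We suppress shifts of the gradings in $t$ and $\bs y$, except when computing K-polynomials.

Write $\varpi^\gamma$ for the translations in $\widetilde W=W\ltimes\Lambda$. We use the length function for which, with $u\in W$,
\begin{align*}
\ell(u\varpi^\gamma)&=\ell(\varpi^\gamma)+\ell(u)&&\text{for dominant $\gamma$},\\
\ell(\varpi^\gamma u)&=\ell(\varpi^\gamma)-\ell(u)&&\text{for regular dominant $\gamma$}.
\end{align*}

\begin{theorem}[Bezrukavnikov and Riche]\label{thm:BR}
The $\TT_i$ and $\Theta_\gamma$ generate an action of the extended affine braid group. Thus there are autoequivalences $\TT_z$ for $z\in\widetilde W$, with $\TT_{s_i}=\TT_i$, with $\TT_z\TT_{z'}\cong\TT_{zz'}$ when lengths add, and with $\TT_{\varpi^\gamma}\cong\Theta_\gamma$ for dominant $\gamma$. They satisfy
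\begin{equation}\label{eq:bernstein}
\Theta_\gamma\cong\TT_i\,\Theta_{\gamma-\alpha_i}\TT_i\qquad\text{if }\langle\gamma,\alpha_i^\vee\rangle=1 .
\end{equation}
For $w\in W$ the variety $\St_w$ is Cohen--Macaulay, and the complex underlying $\TT_wM$ is $R\Gamma(\St_w\times V,\widetilde M)$.
\end{theorem}
\begin{proof}
See~\cite[Theorems~1.3.2, 2.1.1 and~2.2.1]{BR}. The relations are proved there as isomorphisms of kernels, so the extra factor $V$ is harmless. A central torus in $G$ contributes only a trivial factor and a grading.
\end{proof}

For $w\in W$ we normalize $\TT_w$ as the composite of the $\TT_i$ along a reduced word. Put $\DD=R\operatorname{Hom}_R(-,R)$.

\begin{lemma}\label{lem:simple}
Let $M\in\cD$.
\begin{enumerate}
\item[(a)] $\cK(\TT_iM)=\pi_i\cK(M)$.
\item[(b)] If $M=A\otimes M_0$ for a $P_i$-equivariant $\C[V]$-module $M_0$, then $\TT_iM\cong M$, naturally in $M_0$.
\item[(c)] There is an exact triangle $\TT_i^{-1}M\to\TT_iM\to\operatorname{Cone}(\alpha_i\colon M\to M)$.
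\item[(d)] $\DD\,\TT_i\cong\TT_i^{-1}\DD$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\St_{s_i}\to\fb$ is the blow-up of the subspace on which $\alpha_i(b)$ and the $\fg_{\alpha_i}$-component of $b$ vanish. These two coordinates have degrees $t$ and $t\bs x^{-\alpha_i}$. Localization at the two torus fixed points gives the operator
\[
\frac{1-t}{1-\bs x^{\alpha_i}}+\frac{1-t\bs x^{-\alpha_i}}{1-\bs x^{-\alpha_i}}\,s_i=\pi_i ,
\]
which proves (a). Part (b) follows from the projection formula and $R\Gamma(\St_{s_i},\cO)=A$.

The divisor of $\alpha_i(b)$ on $\St_{s_i}$ is the exceptional divisor plus $\Delta=\{gB=B\}$. So $\cO(-\Delta)$ is the relative canonical bundle. It is also the kernel of $\TT_i^{-1}$, by~\cite[Lemma~1.5.1]{BR}. Now (d) is Grothendieck duality. Part (c) comes from $0\to\cO(-\Delta)\to\cO\to\cO_\Delta\to0$, since $\Delta$ maps isomorphically onto the hyperplane $\alpha_i(b)=0$.
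\end{proof}

\subsection{Positive braids}
Let $\cD^{\le a}$ consist of the complexes with no cohomology above degree $a$. Define
\begin{align*}
\cC&=\{M:\TT_w^{-1}M\in\cD^{\le0}\text{ for all }w\in W\},\\
\cC'&=\{M:\TT_wM\in\cD^{\le0}\text{ for all }w\in W\}=\TT_{w_0}^{-1}\cC .
\end{align*}
Both classes are closed under extensions and under the shift $[1]$. Membership can be tested in each degree $p$ separately.

\begin{proposition}\label{prop:positive}
Both $\cC$ and $\cC'$ are stable under each $\TT_i$, and under $\Theta_\omega$ for dominant $\omega$. In particular $\cC\subset\cC'$.
\end{proposition}
\begin{proof}
We show that $\cC$ is stable under $\TT_z$ for all $z\in\widetilde W$. For $z=\varpi^\gamma u$ put $\mathbb E_z=\Theta_\gamma\TT_{u^{-1}}^{-1}$. Then $M\in\cC$ if and only if $\mathbb E_zM\in\cD^{\le0}$ for all $z$.

For sufficiently dominant $\eta$, the second length formula gives $\Theta_\eta\mathbb E_z\cong\TT_{\varpi^\eta z}$. Hence $\mathbb E_z\TT_o\cong\mathbb E_{zo}$ when $\ell(o)=0$, so such $\TT_o$ preserve $\cC$. Likewise, for each affine simple reflection $s$, one of $\mathbb E_z\TT_s^{\pm1}$ is $\mathbb E_{zs}$.

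Every coroot takes the value $1$ on $\Lambda$. So $z's=s_iz'$ for some $z'\in\widetilde W$ and some finite simple reflection $s_i$. Replacing $z'$ by $z's$ if necessary, we may assume that lengths add. Then $\TT_s$ is conjugate to $\TT_i$, and Lemma~\ref{lem:simple}(c) gives a triangle
\[
\mathbb E_z\TT_s^{-1}M\to\mathbb E_z\TT_sM\to\operatorname{Cone}(\mathbb E_zM\to\mathbb E_zM).
\]
Let $M\in\cC$. The last term lies in $\cD^{\le0}$, and one of the first two terms is $\mathbb E_{zs}M$. In either case the middle term lies in $\cD^{\le0}$. Thus $\TT_sM\in\cC$.

The claim for $\cC'$ follows, since conjugation by $\TT_{w_0}$ permutes the $\TT_i$ and takes $\Theta_\omega$ to $\TT_{\varpi^{w_0\omega}}$.
\end{proof}

\section{Evaluating K-polynomials via the braid group}\label{sec:cm}

We define
\[M_{v,w}=\TT_w^{-1}\TT_vR_E .\]
By Lemma~\ref{lem:simple}(a), this complex has the K-polynomial stated in Theorem~\ref{thm:main}(ii). We must show that it is a Cohen--Macaulay module.

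Suppose that $E$ is not $G$-stable. Among the columns $(V_k,E_k)=(U,U_d)$ with $d\ge1$, choose one with $d$ minimal. Let $E'$ be obtained from $E$ by replacing this $U_d$ with $U_{d-1}$, and put $\mathbb S=\TT_{j_1}\cdots\TT_{j_{d-1}}$. Write $\varepsilon_E\colon R\to R_E$ for the restriction map.

\begin{lemma}[Recursion]\label{lem:triangle}
There is an exact triangle
\[
\Theta_{\gamma_1}R_E\xrightarrow{\ \psi\ }R_E\xrightarrow{\ q\ }\mathbb S R_{E'} .
\]
The map $\psi$ raises the degree in $V_k$ by one and preserves the degrees in the other columns. Under $R\cong\mathbb SR$ we have $q\circ\varepsilon_E=\mathbb S\varepsilon_{E'}$.
\end{lemma}
\begin{proof}
Multiplication by the coordinate of $U_d/U_{d-1}$ gives an exact sequence
\[0\to\Theta_{\gamma_d}R_E\to R_E\to R_{E'}\to0.\]
Let $a<d$. The arms are disjoint and $d$ is minimal, so no column is attached to $j_a$. By Lemmas~\ref{lem:arm} and~\ref{lem:simple}(b), $\TT_{j_a}$ fixes $R_E$ and $\varepsilon_E$. Then~\eqref{eq:bernstein} gives
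\[
\TT_{j_a}\Theta_{\gamma_{a+1}}R_E\cong\Theta_{\gamma_a}\TT_{j_a}^{-1}R_E\cong\Theta_{\gamma_a}R_E .
\]
Now apply $\mathbb S$ to the exact sequence.
\end{proof}

\begin{proposition}\label{prop:seed}
The module $R_E$ lies in $\cC$.
\end{proposition}
\begin{proof}
If $E$ is $G$-stable, use Lemma~\ref{lem:simple}(b). Otherwise we use induction on $\dim E$, and then on the degree $p$. By Lemma~\ref{lem:triangle}, the degree $p$ part of $R_E$ is an extension of $\mathbb S(R_{E'})_p$ by $\Theta_{\gamma_1}(R_E)_{p-1}$. Both lie in $\cC$, by induction and Proposition~\ref{prop:positive}.
\end{proof}

\begin{proposition}\label{prop:cm}
The complex $M_{v,w}$ is concentrated in cohomological degree zero. It is a maximal Cohen--Macaulay module of rank one on $Y_{w^{-1}v}$, and this variety has codimension $c=\dim V/E$.
\end{proposition}
\begin{proof}
Write $M=M_{v,w}$. Propositions~\ref{prop:positive} and~\ref{prop:seed} give $M\in\cD^{\le0}$. The Koszul resolution gives $\DD R_E\cong\Theta_\kappa R_E[-c]$. By Lemma~\ref{lem:simple}(d),
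\[
\DD M\cong\TT_{w^{-1}}\TT_{v^{-1}}^{-1}\Theta_\kappa R_E[-c]\cong\TT_{w_0w}^{-1}\TT_{w_0v}\Theta_\kappa R_E[-c].
\]
Since $\kappa$ is dominant, the same two propositions give $\DD M\in\cD^{\le c}$.

Our functors are linear over $\fg\oplus V$. So $M$ and $\DD M$ are supported on
\[\Sigma=(\fb\oplus V)\cap G\cdot(\fb\oplus E).\]
This closed set is the image of the vector bundle on $\St$ whose fiber at $(b,gB)$ is $gE$. By~\eqref{eq:dim}, for every closed $S\subset\ft$,
\begin{equation}\label{eq:codim}
\operatorname{codim}(\Sigma\times_\ft S)\ge c+\operatorname{codim}S .
\end{equation}

The dual of a module supported in codimension at least $c$ has no cohomology below degree $c$. Therefore $M\in\cD^{\le0}$ implies $\DD M\in\cD^{\ge c}$. Similarly $\DD M\in\cD^{\le c}$ implies $M\cong\DD\DD M\in\cD^{\ge0}$. So $M$ is a module with $\operatorname{Ext}^j_R(M,R)=0$ for $j\ne c$. That is, $M$ is Cohen--Macaulay of codimension $c$.

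By~\eqref{eq:codim}, no associated prime of $M$ contains a root. So $M$ embeds in its restriction over the regular set $\ft^{\rm reg}$. Over that set $\fb$ is $B\times^T\ft^{\rm reg}$, and both $\TT_i^{\pm1}$ act on the slice $\ft^{\rm reg}\times V$ as transport by $s_i$. Hence $M$ agrees there with the structure sheaf of $Y_{w^{-1}v}$. It follows that $M$ is a torsion-free $\C[Y_{w^{-1}v}]$-module of rank one.
\end{proof}

\section{Coordinate rings and normality}\label{sec:normal}

Next we show that $\TT_uR_E$ is a cyclic module. Call a morphism $f$ between objects of $\cC$ a \emph{cover} if $H^0(\TT_wf)$ is surjective for all $w\in W$. Equivalently, $\operatorname{Cone}(f)[-1]\in\cC'$. Covers are closed under composition and under tensoring by $G$-modules. By Proposition~\ref{prop:positive} they are preserved by the $\TT_i$, and by $\Theta_\omega$ for dominant $\omega$.

Let $U$ be a simple $G$-module of highest weight $\omega$, and let $L=G\times^B\C_{-\omega}$. We use the following theorem of Broer~\cite[Theorem~2.4 and Proposition~2.6]{Broer}: the pullback of $L$ to $T^*(G/B)$ has no higher cohomology, and its global sections are generated over $\C[\fg]$ by $H^0(G/B,L)=U^*$. The next lemma is closely related to the tilting property of free exotic sheaves~\cite{MR}. We give a direct proof.

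\begin{lemma}\label{lem:cover}
Restriction to the highest weight line gives a cover $U^*\otimes A\to\Theta_\omega A$.
\end{lemma}
\begin{proof}
Both objects lie in $\cC$, so the kernel $J$ satisfies $J[1]\in\cC$. We must show that $H^1(\TT_wJ)=0$ for all $w$. Suppose $s_iw>w$. Both $\TT_wJ$ and $\TT_i^{-1}\TT_wJ$ lie in $\cD^{\le1}$, so Lemma~\ref{lem:simple}(c) gives a surjection
\[
H^1(\TT_{s_iw}J)\longrightarrow H^1(\TT_wJ)/\alpha_iH^1(\TT_wJ).
\]
By the graded Nakayama lemma it suffices to treat $w=w_0$. That is, we must show that $U^*$ generates $\Gamma(\St_{w_0},L)$ over $A$.

\emph{Step 1.} The cotangent bundle is the zero fiber of the smooth map $\tg\to\ft$. By Broer's theorem and the graded Nakayama lemma, $L$ has no higher cohomology on $\tg$, and $U^*$ generates $\Gamma(\tg,L)$ over $\C[\fg\times\ft]$. The Koszul resolution of $\cO_\St$ then shows that $\Gamma(\tg,L)\to\Gamma(\St,L)$ is surjective. On $\St_{w_0}$ the ring $\C[\fg\times\ft]$ acts through $A$. So it remains to prove that $\Gamma(\St,L)\to\Gamma(\St_{w_0},L)$ is surjective.

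\emph{Step 2.} List $W$ as $u_1,\dots,u_r=w_0$ in an order refining the Bruhat order. Let $\mathcal I_a\subset\cO_\St$ be the ideal of $\bigcup_{a'>a}\St_{u_{a'}}$. For $w=u_a$, the quotient $\mathcal I_a/\mathcal I_{a-1}$ is an ideal of $\cO_{\St_w}$. We claim that it is generated by
\[
f_w=\prod_{\beta\in\Phi^+,\ s_\beta w>w}\beta(b).
\]
Represent the $T$-equivariant cohomology class of $\overline{BwB/B}$ by a polynomial on $\ft\times\ft$, and evaluate it at the images of $b$ and $g^{-1}b$. On $\St_u$ this function is the restriction of the class to the point $uB$. It therefore vanishes unless $u\le w$, and equals $\pm f_w$ for $u=w$. So $f_w$ lies in the ideal.

Conversely, by~\eqref{eq:dim}, each generic point of the divisor $f_w=0$ in $\St_w$ lies over some $\ft^\beta$. By Lemma~\ref{lem:rankone}, the divisor is reduced there and $\mathcal I_a$ vanishes on it. The divisor has no embedded points, because $\St_w$ is Cohen--Macaulay. This proves the claim.

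\emph{Step 3.} By the claim, $\mathcal I_{r-1}\otimes L$ has a filtration whose quotients are the sheaves $L|_{\St_w}$ with $w\neq w_0$. We have $H^1(\St_w,L)=H^1(\TT_w\Theta_\omega A)=0$. So $H^1(\mathcal I_{r-1}\otimes L)=0$, which gives the required surjectivity.
\end{proof}

\begin{proposition}\label{prop:cyclic}
The map $\varepsilon_E\colon R\to R_E$ is a cover.
\end{proposition}
\begin{proof}
If $E$ is $G$-stable, use Lemma~\ref{lem:simple}(b). Otherwise we use induction on $\dim E$, with the notation of Lemma~\ref{lem:triangle}. Let $\chi$ be the composite
\[U^*\otimes R\to\Theta_{\gamma_1}R\to\Theta_{\gamma_1}R_E.\]
We first show that $\psi\circ\chi$ factors through $\varepsilon_E$.

The map $\psi$ is multiplication by a function $h(b,\xi_k)$ on $\fb\oplus E$ which is linear in $\xi_k\in U_d$ and $B$-semi-invariant of weight $-\gamma_1$. Such a function is determined by its restriction to $\ft\oplus E$. That restriction is the highest weight coordinate of $\xi_k$ times some $f\in\C[\ft]$.

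The operator $Q(b)=\prod_{a=2}^d(b-\gamma_a(b))$ on $U$ maps $U_d$ into the line $U_1$. So $Q(b)\xi_k$ defines another such function $h_0$, with corresponding polynomial $f_0=\prod_{a=2}^d(\gamma_1-\gamma_a)$. It follows that $f_0h=fh_0$. For regular nilpotent $b$ we have $Q(b)U_d\ne0$, so no linear factor of $f_0$ divides $h_0$. Hence $f_0$ divides $f$. The equivariant map
\[
U^*\otimes R\to R,\qquad \eta\otimes1\mapsto (f/f_0)\,\eta\bigl(Q(b)\xi_k\bigr)
\]
is then a lift of $\psi\circ\chi$.

Now use induction on the degree $p$. In degree zero $\varepsilon_E$ is an isomorphism. If it is a cover in degree $p-1$, then so is $\chi$, by Lemma~\ref{lem:cover}. Thus in degree $p$ the image of $H^0(\TT_w\varepsilon_E)$ contains the image of $H^0(\TT_w\psi)$, which is the kernel of $H^0(\TT_wq)$. Also $q\circ\varepsilon_E=\mathbb S\varepsilon_{E'}$ is a cover, by the induction on $\dim E$. Hence $H^0(\TT_w\varepsilon_E)$ is surjective in degree $p$.
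\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:cyclic}, the module $\TT_uR_E$ is a quotient of $\TT_uR=R$. By Proposition~\ref{prop:cm} it equals $\C[Y_u]$, and this ring is Cohen--Macaulay. Under the length condition in (ii) we have $\TT_w^{-1}\TT_v\cong\TT_{w^{-1}v}$. So only normality remains to be proved.

By Serre's criterion and~\eqref{eq:codim}, it suffices to work over each $\ft^\beta$. By Lemma~\ref{lem:rankone}, it then suffices to show that
\[Y^\beta=\overline{B_\beta\cdot(\ft\oplus uE)}\]
is normal. If $u^{-1}\beta>0$, then $Y^\beta$ is the vector space $\fb_\beta\oplus uE$.

Suppose $u^{-1}\beta<0$. By Lemma~\ref{lem:arm}, each $uE_k$ is either $G_\beta$-stable or has a basis of lowest weight vectors for $G_\beta$. Linearly independent lowest weight vectors generate a direct sum of simple $G_\beta$-modules. The root subgroup of $\beta$, with parameter $p$, moves each such vector along a curve $(1,p,\dots,p^{m_a})$ in suitable coordinates. It moves the line $\ft/\ker\beta$ to the span of $(1,p)$ in $\fb_\beta/\ker\beta$. So $Y^\beta$ is the product of a vector space with the closure of
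\[
\bigl\{\bigl(c_0(1,p),\ c_1(1,p,\dots,p^{m_1}),\ c_2(1,p,\dots,p^{m_2}),\dots\bigr): p,c_0,c_1,\ldots\in\C\bigr\}.
\]
This closure is the affine cone over a rational normal scroll, which is normal.
\end{proof}

\section{Vanishing Properties}\label{sec:vanishing}

In this section $G=\GL_n$, and we take $N$ as large as needed. Put $F^\lambda_{v,w}=\pi_w^{-1}\pi_v\phi_\lambda$. Since $\pi_i$ fixes polynomials symmetric in $x_i$ and $x_{i+1}$, this depends on $v$ only through $v\operatorname{Stab}(\lambda)$. Let $\cP_\mu$ be the set of all $F^\lambda_{v,w}$ with $w^{-1}v\lambda=\mu$. We will use the relations
\[
\pi_i=t\pi_i^{-1}+1-t,\qquad \pi_ix_i\pi_i=tx_{i+1}.
\]

\begin{proposition}\label{prop:zero}
If $F\in\cP_\mu$ and $\mu\not\le\nu$, then $F(\bar\nu)=0$.
\end{proposition}
\begin{proof}
Define a point $(b,\xi)$ as follows. Put $\xi_{ki}=1$ if $i$ is the first index with $\nu_i=k$. Put $b_{ij}=1$ if $j$ is the first index after $i$ with $\nu_j=\nu_i$. Let all other coordinates vanish. This point is fixed by the subtorus $\bs x=\bar\nu$ of the grading torus.

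Restrict the forms $\xi_lb^a$, for $l\le k$ and $a\ge0$, to $\langle e_1,\dots,e_i\rangle$. At our point they span a space of dimension $i-r_{i,k}(\nu)$. At a general point of $Y_\mu$ they kill $r_{i,k}(\mu)$ independent eigenvectors. So everywhere on $Y_\mu$ they span a space of dimension at most $i-r_{i,k}(\mu)$. Hence our point lies outside $Y_\mu$.

By Theorem~\ref{thm:main}, $F$ is the K-polynomial of a module supported on $Y_\mu$. The fiber at our point of a graded free resolution is an exact complex of representations of the subtorus. Its alternating character, which is $F(\bar\nu)$, is zero.
\end{proof}

\begin{lemma}\label{lem:pieri}
Let $F\in\cP_\mu$. There are an integer $a$ with $|a|\le n^2$, Laurent monomials $m_i$ in $t,\bs x,\bs y$ with coefficient $1$, and polynomials $F_i\in\cP_{\mu+e_i}$ such that
\[
\Bigl(1-t^a\prod_{i=1}^n\frac{x_i}{y_{\mu_i}}\Bigr)F=\sum_{i=1}^nm_iF_i .
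\]
\end{lemma}
\begin{proof}
Let $\zeta=s_1\cdots s_{n-1}$ and $\Omega=\pi_{n-1}\cdots\pi_1x_1$. The braid relations give $\pi_k\Omega=\Omega\pi_{k+1}$ for $k\le n-2$. If $v(j)=n$, write $v=v's_{n-1}\cdots s_j$ with $v'\in S_{n-1}$. Since
\[x_j=t^{1-j}\pi_{j-1}\cdots\pi_1x_1\pi_1\cdots\pi_{j-1},\]
we obtain
\[
\pi_vx_j=t^{1-j}\,\Omega\,\pi_{\zeta v'\zeta^{-1}}\pi_1\cdots\pi_{j-1}=t^{1-j}\,\Omega\,\pi_{\zeta v}.
\]
If also $w(i)=n$, it follows that $\pi_w^{-1}\pi_vx_j=t^{i-j}x_i\,\pi_{\zeta w}^{-1}\pi_{\zeta v}$.

Write $F=F^\lambda_{v,w}$. Choose $v$ in its coset so that $j=v^{-1}(n)$ is the first index in its block of equal parts of $\lambda$. Then $\lambda+e_j$ is a partition, $\lambda_j=\mu_i$, and $\phi_{\lambda+e_j}=(1-x_j/y_{\mu_i})\phi_\lambda$. Therefore
\[
F^\lambda_{v,w}=F^{\lambda+e_j}_{v,w}+t^{i-j}\frac{x_i}{y_{\mu_i}}F^\lambda_{\zeta v,\zeta w},
\]
where $F^{\lambda+e_j}_{v,w}\in\cP_{\mu+e_i}$ and $F^\lambda_{\zeta v,\zeta w}\in\cP_\mu$. Apply this identity $n$ times. Each index $i$ occurs once, and we return to $F$ because $\zeta^n=1$.
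\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Fix $0<t<1$ and put $y_k=\epsilon^k$, with $\epsilon>0$ small in terms of $n$ and $t$. We prove that $F(\bar\nu)>0$ whenever $F\in\cP_\mu$ and $\mu\le\nu$. With Proposition~\ref{prop:zero} and~\eqref{eq:BBHS}, this gives the first assertion. We use induction on $|\nu|-|\mu|$.

\medskip\noindent{\bf Case 1: $|\nu|=|\mu|$.} Since $|\nu|=\sum_{k\ge0}r_{n,k}(\nu)$, both $\mu$ and $\nu$ are rearrangements of one partition $\lambda$. Suppose that $\nu_i>\nu_{i+1}$. Put $\nu'=s_i\nu$ and $z=\bar\nu'_i/\bar\nu'_{i+1}>1$. Evaluating $\pi_iF$ at $\bar\nu'$ gives
\begin{equation}\label{eq:exchange}
\begin{aligned}
F(\bar\nu)&=\frac{z-1}{z-t}\,(\pi_iF)(\bar\nu')+\frac{1-t}{z-t}\,F(\bar\nu')\\
&=\frac{t(z-1)}{z-t}\,(\pi_i^{-1}F)(\bar\nu')+\frac{(1-t)z}{z-t}\,F(\bar\nu').
\end{aligned}
\end{equation}
All four coefficients are positive. For $F=F^\lambda_{v,w}$, one of $\pi_i^{\pm1}F$ is $F^\lambda_{v,ws_i}\in\cP_{s_i\mu}$.

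First let $\mu=\nu$. Then $F(\bar\nu')=0$, so~\eqref{eq:exchange} carries the claim for the pair $(\nu,\nu)$ to the pair $(\nu',\nu')$. The claim holds for $(\lambda,\lambda)$, because $\cP_\lambda=\{\phi_\lambda\}$ and every factor of $\phi_\lambda(\bar\lambda)$ is positive. So it holds whenever $\mu=\nu$.

For general $\mu\le\nu$ we use induction on the number of inversions of $\nu$. If there are none, then $\mu=\nu$. Otherwise choose $i$ as above, and let $\mu'\in\{\mu,s_i\mu\}$ satisfy $\mu'_i\le\mu'_{i+1}$. Then
\[r_{i,k}(\mu')=\max\bigl(r_{i-1,k}(\mu),\,r_{i+1,k}(\mu)-1\bigr),\]
and likewise for $\nu'$. Hence $\mu'\le\nu'$. In the appropriate line of~\eqref{eq:exchange}, both terms are therefore nonnegative and one is positive.

\medskip\noindent{\bf Case 2: $|\nu|>|\mu|$.} Evaluate Lemma~\ref{lem:pieri} at $\bar\nu$. The factor on the left is positive, and all terms on the right are nonnegative. So it suffices to find $j$ with $\mu+e_j\le\nu$.

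Let $k\ge1$ be minimal with $r_{n,k}(\mu)<r_{n,k}(\nu)$. Let $i_0\ge0$ be maximal with $r_{i_0,k}(\mu)=r_{i_0,k}(\nu)$. Counting only indices $j>i_0$, we have
\[
\#\{\mu_j>k\}<\#\{\nu_j>k\}\le\#\{\nu_j>k-1\}\le\#\{\mu_j>k-1\}.
\]
The last step uses $r_{n,k-1}(\mu)=r_{n,k-1}(\nu)$. So $\mu_j=k$ for some $j>i_0$, and then $\mu+e_j\le\nu$.

\medskip
For the second assertion, choose one $F_\eta\in\cP_\eta$ for each $\eta$ with $|\eta|<|\lambda|$. These polynomials have degree less than $|\lambda|-n$, and their number is the dimension of the space of such polynomials. The matrix $(F_\eta(\bar\nu))$, with $|\nu|<|\lambda|$, is triangular with nonzero diagonal. So a polynomial of degree less than $|\lambda|-n$ that vanishes at all these points is zero. Since $Z^\lambda_{\sigma,w}$ has degree $|\lambda|-n$, the assertion follows.
\end{proof}

\section{Special Cases}\label{sec:special}

\subsection{Iwahori Whittaker functions}
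Let $G$ again be arbitrary. The leading term of $\tau_w^{-1}\tau_v\phi_E$ as $\bs y\to0$ is
\[
\prod_k(-y_k)^{-\dim V_k/E_k}\cdot\tau_w^{-1}\tau_v\,\bs x^\kappa .
\]
We may attach any number of columns to each node, so every dominant weight occurs as $\kappa$, up to a character of $G$. By~\cite[Corollary~3.9]{BBBG}, the polynomials $\tau_w^{-1}\tau_v\bs x^\kappa$ give, up to normalization, the values of the standard Iwahori Whittaker functions of the split $p$-adic group dual to $G$. In type~A, Theorem~\ref{thm:vanishing} shows that interpolation recovers the double polynomial from this Whittaker value.

\subsection{Motivic Chern classes}
Take exactly one column attached to each node $j$, and call its variable $y_j$. Let $\bs z$ be a variable on $T$. For $u\in W$, write $f|_u$ for the result of substituting $\bs x^\gamma=\bs z^{u\gamma}$ and, on each arm, $y_{j_d}=\bs z^{-\gamma_d}$.

\begin{proposition}
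The factor $C=\phi_E|_1\big/\prod_{\alpha\in\Phi^+}(1-\bs z^\alpha)$ is nonzero, and for all $u,w\in W$,
\[
(\tau_{w^{-1}}\phi_E)|_u=(-t)^{\ell(w)}\,C\cdot[\operatorname{MC}^\vee(X(w)^\circ)]_u .
\]
\end{proposition}
\begin{proof}
The column attached to $j_d$ contributes the factors $1-\bs z^{\gamma_d-u\gamma}$, where $\gamma$ is a weight of $U/U_d$. Extremal weights have multiplicity one. So these factors are all nonzero exactly when $u^{-1}\gamma_d\in\{\gamma_1,\dots,\gamma_d\}$. This holds for all columns exactly when $u$ fixes every $\gamma_d$, that is, when $u=1$. This proves the case $w=1$, where the motivic Chern class is the class of a point.

By~\cite[Section~7]{AMSS}, in the notation of~\cite[Definition~5.1]{BBHS}, the localizations for $ws_i>w$ are obtained from those for $w$ by the restriction of the operator $-t^{-1}\tau_i$. The result follows by induction on $\ell(w)$.
\end{proof}

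For $\GL_n$ with its single arm, $C=1$, and we recover the first formula of~\cite[Theorem~5.7]{BBHS}.

\subsection{Double Grothendieck polynomials}
Let $G=\GL_n$, let $N=n$, and let $\mu$ be a permutation. The part of $\C[Y_\mu]$ of degree zero in $t$ is the coordinate ring of the closure of the projection of $Y_\mu$ to $V$. This closure is the matrix Schubert variety on which $\xi_1,\dots,\xi_k$ have rank at most $i-r_{i,k}(\mu)$ on $\langle e_1,\dots,e_i\rangle$, for all $i$ and $k$. At $t=0$ the operator $\pi_i$ is the isobaric divided difference. So Theorem~\ref{thm:main}(i) specializes to the K-polynomial formula of~\cite[Theorem~A]{KM}.

\end{document}
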